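\documentclass[12pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\eps}{\varepsilon}
\newcommand{\conv}{\mathop{\ast}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}
\numberwithin{equation}{section}

\title[The exact density of solutions]{The exact maximal density of solutions to a linear equation with large coprime coefficients}
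\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $k\geq 3$ and let $a_1,\dots,a_k$ be pairwise coprime integers. We study the least constant $\gamma$ such that every set of $n$ integers contains at most $(\gamma+o(1))n^{k-1}$ solutions to $a_1x_1+\dots+a_kx_k=0$.

We determine $\gamma$ exactly whenever all but one of the coefficients are large in terms of $k$. It is attained by a union of $k+1$ arithmetic progressions centred at the origin, and it is the maximum of an explicit piecewise polynomial in their lengths.

For $k=3$ the constant is rational. In particular, for all but finitely many three-point patterns, we find the asymptotic maximum number of affine copies of the pattern in a set of $n$ integers.
\end{abstract}

\maketitle

\section{Introduction}

Let $k\geq3$, and let $a_1,\dots,a_k$ be non-zero, pairwise coprime integers. Put $q_j=|a_j|$ and $Q=q_1\cdots q_k$, and order the coefficients so that $q_1\leq\dots\leq q_k$. Our subject is the equation
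\begin{equation}\label{eq:main}
a_1x_1+\dots+a_kx_k=0.
\end{equation}

\begin{definition}
For a finite set $A\subseteq\Z$, let $T(A)$ be the number of solutions to \eqref{eq:main} in $A^k$. Define
\[
\gamma=\gamma_{a_1,\dots,a_k}=\limsup_{n\to\infty}\ \max_{|A|=n}\frac{T(A)}{n^{k-1}}.
\]
\end{definition}

Since \eqref{eq:main} is homogeneous, we may equally allow $A\subseteq\Q$. Write $I_t$ for the indicator function of $[-t/2,t/2]$, and set
\[
\Phi(t_1,\dots,t_k)=(I_{t_1}*\dots*I_{t_k})(0),\qquad \sigma_k=\Phi(1,\dots,1).
\]
When every coefficient is $\pm1$, the rearrangement inequalities of Hardy and Littlewood \cite{HL}, Gabriel \cite{Ga} and Lev \cite{Lev} give $\gamma=\sigma_k$. When $k=3$ and $Q=2$, one has $\gamma=1/2$, by work of Green and Sisask \cite{GS} and of Lev and Pinchasi \cite{LP}. Intervals are extremal in all of these cases. To our knowledge, the literature contains the value of $\gamma$ for no other equation in three variables.

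Aaronson \cite{Aa} took up the general problem, following a question of Ganguly about affine copies of three-point patterns. He proved that $\gamma\geq\sigma_k/k^{k-1}$ for every equation, and that this bound is approached by equations in which all but one of the coefficients are large. For $k=3$ the bound is $1/12$, and his example is $(1,M,M+1)$.

There has been recent progress for $k=3$. Korsky \cite{Ko} proved that $\gamma_{1,2,-3}\leq 47/122$, and that every three-point pattern other than the arithmetic progression has constant at most $13/28$. Randjelovi\'c, Shao, Xu, Zhang and Zhou \cite{RSXZZ} expressed $\gamma$ as the supremum, over all moduli $q$, of an optimisation problem on $\Z/q\Z$, and proved that $\gamma_{1,1,a}\to1/5$ as $a\to\infty$. Their formula does not say which modulus to take, or whether the supremum is attained.

We will show that, for large coefficients, the following sets are asymptotically extremal.

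\begin{definition}
Put $q_0=1$, and let $\br=(r_0,\dots,r_k)$ satisfy $0\leq r_j\leq r_0$ for all $j$. The \emph{star} with parameters $\br$, at scale $N$, is
\[
A_N(\br)=\bigcup_{j=0}^k\ \{x\in q_j^{-1}\Z:\ |x|\leq r_jN/2\}.
\]
\end{definition}

\begin{proposition}\label{prop:star}
As $N\to\infty$ we have $|A_N(\br)|/N\to\|\br\|$ and $T(A_N(\br))/N^{k-1}\to F(\br)$, where $\|\br\|=r_0+\sum_{j\geq1}(q_j-1)r_j$ and
\begin{equation}\label{eq:F}
F(\br)=\frac1Q\sum_{\theta:\{1,\dots,k\}\to\{0,\dots,k\}}w(\theta)\,\Phi(q_1r_{\theta(1)},\dots,q_kr_{\theta(k)}).
\end{equation}
Here, writing $m_i=\#\{j\neq i:\theta(j)=i\}$ and taking $0^0=1$,
\[
w(\theta)=\prod_{i=1}^k(q_i-1)^{1_{\theta(i)=i}}\ \frac{(q_i-1)^{m_i}+(-1)^{m_i}(q_i-1)}{q_i}.
\]
\end{proposition}

\begin{proof}
Say that the zero class of $\Q/\Z$ has type $0$, and that the non-zero classes in $q_j^{-1}\Z/\Z$ have type $j$. By coprimality no class has two types, and the formula for the size follows.

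Fix classes $\xi_j$ of types $\theta(j)$ with $\sum a_j\xi_j=0$ in $\Q/\Z$. As $x$ runs over the solutions lying in these classes, $(a_1x_1,\dots,a_{k-1}x_{k-1})$ runs over a translate of a sublattice of $\Z^{k-1}$ of index $Q$. These classes therefore contribute $Q^{-1}\Phi(q_1r_{\theta(1)},\dots,q_kr_{\theta(k)})$ to the limit.

The condition $\sum a_j\xi_j=0$ splits into one condition in each group $q_i^{-1}\Z/\Z$, on which $a_i$ acts as zero and the other coefficients act invertibly. An abelian group of order $q$ has $((q-1)^m+(-1)^m(q-1))/q$ tuples of $m$ non-zero elements with sum zero. Hence there are $w(\theta)$ choices of classes.
\end{proof}

Let
\[
\Gamma=\max\{F(\br):\ \|\br\|=1,\ 0\leq r_j\leq r_0\}
\]
be the best density achieved by a star. Our main result is the following.

\begin{theorem}\label{thm:main}
For each $k\geq3$ there is a constant $C_k$ with the following property. If $a_1,\dots,a_k$ are pairwise coprime and $q_2\geq C_k$, then, as $n\to\infty$,
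\[
\max_{|A|=n}T(A)=(\Gamma+o(1))\,n^{k-1}.
\]
In particular, $\gamma=\Gamma$.
\end{theorem}

The function $F$ is piecewise polynomial, so finding $\Gamma$ is a finite calculation. We record two consequences.

\begin{corollary}\label{cor:rate}
Under the hypotheses of Theorem \ref{thm:main}, $\gamma$ does not depend on the signs of the coefficients. It is algebraic, and it is rational if $k=3$. Moreover,
\[
\gamma-\frac{\sigma_k}{k^{k-1}}\asymp_k\frac1{q_2}.
\]
\end{corollary}

For comparison, the method of \cite{Aa} gives $\gamma_{1,M,M+1}\leq 1/12+O((\log M)^{-c})$, as is noted in \cite{RSXZZ}.

The affine copies of $\{0,a,a+b\}$, where $a$ and $b$ are coprime, are the non-constant solutions to $bx+az=(a+b)y$. The coefficients here are pairwise coprime and $q_2=\max(a,b)$. Thus we can answer Ganguly's question with finitely many exceptions.

\begin{corollary}\label{cor:pattern}
For all but finitely many pairs of coprime positive integers $a,b$, the maximum number of affine copies of $\{0,a,a+b\}$ in a set of $n$ integers is $(\Gamma+o(1))n^2$, where $\Gamma$ is the rational number attached to the coefficients $a,b,a+b$. For the pattern $\{0,1,M+1\}$ with $M$ sufficiently large,
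\begin{equation}\label{eq:closed}
\Gamma=\gamma_{1,M,\pm(M+1)}=\frac{M^7+4M^6-16M^5-6M^4+8M^3+12M^2+21M+4}{4(M+1)(3M^6-9M^5+2M^4+3M^3+4M^2+3M+1)}.
\end{equation}
\end{corollary}

\begin{remark*}
Theorem \ref{thm:main} needs some hypothesis on the size of the coefficients. It is shown in \cite{RSXZZ} that $\gamma_{1,-1,3}\geq47/122$, whereas their solution of the problem modulo $3$ for $(1,1,3)$ implies that $\Gamma\leq5/13<47/122$ for this equation. We have not computed $C_k$, and the theorem says nothing about small equations such as $x+2y=3z$.
\end{remark*}

The paper is organised as follows. Section \ref{sec:lemmas} introduces a $p$-adic version of the problem and collects some lemmas, and Section \ref{sec:transfer} transfers the problem to that setting. In Section \ref{sec:stab} we will show that a set with many solutions is close to a union of $k$ progressions. The main work is in Section \ref{sec:proof}, where we will turn such a set into a star with no loss at all. This has to be done exactly, because the coefficients may have wildly different sizes, so that an error of order $q_2^{-100}$ could swamp the effect of $a_k$ entirely. The corollaries are deduced in Section \ref{sec:cor}.

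\subsection*{Notation}
We write $|X|$ for the cardinality or the Haar measure of $X$, and $aX=\{ax:x\in X\}$. We write $\int_{\sum u_j=0}$ for integration over all but one of the $u_j$ with respect to Haar measure, the last being determined by the others. Implied constants may depend on $k$. We assume from now on that $q_2>1$.

\section{Preliminary lemmas}\label{sec:lemmas}

We will start with the function $\Phi$. It is symmetric and homogeneous of degree $k-1$, and by \cite{BB},
\begin{equation}\label{eq:Phi}
\Phi(t)=\frac1{2^k(k-1)!}\sum_{\epsilon\in\{\pm1\}^k}\epsilon_1\cdots\epsilon_k\,(\epsilon\cdot t)^{k-1}\operatorname{sgn}(\epsilon\cdot t).
\end{equation}
Thus $\Phi$ is $C^2$ if $k\geq4$. If $k=3$ and $t_1\geq t_2\geq t_3$, then $\Phi=t_2t_3-\frac14(t_2+t_3-t_1)_+^2$. On the wall $t_1=t_2+t_3$ we will use the second derivatives of $t_2t_3$. With this convention the chain rule for second derivatives holds almost everywhere along any segment in $(0,\infty)^3$.

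Let $\psi$ be the convolution of $k-1$ copies of $I_1$. It is continuous and even, is supported on $[-\frac{k-1}2,\frac{k-1}2]$, and has negative derivative on $(0,\frac{k-1}2)$.

\begin{lemma}\label{lem:Phi}
Let $t\in(0,\infty)^k$.
\begin{enumerate}
\item We have $\partial_j\Phi(t)=(\conv_{l\neq j}I_{t_l})(t_j/2)$. Hence $\Phi$ is concave in each variable, and is independent of $t_j$ for $t_j\geq\sum_{l\neq j}t_l$. Also, $\tau:=\psi(1/2)$ equals $(k-1)\sigma_k/k$.
\item If $J\subseteq(0,\frac{k-1}2)$ is compact, there is $c>0$ such that $\conv_{l\neq j}I_{t_l}$ has derivative at most $-c$ on $J$ whenever $|t_l-1|\leq c$ for all $l\neq j$.
\item $\Phi(t)\leq\sigma_k(t_1\cdots t_k)^{1-1/k}$.
\item For $v\in\R^k$ we have $\sum_{j,l}\partial_j\partial_l\Phi(t)v_jv_l\leq(k-2)\sum_j\partial_j\Phi(t)v_j^2/t_j$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), differentiate the definition, and note that a convolution of centred intervals is even and non-increasing on $[0,\infty)$. The value of $\tau$ comes from Euler's identity. Part (2) is explicit for $k=3$, and follows from continuity for $k\geq4$.

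For (3) we use an argument which appears in work of Aliev \cite{Al}. Busemann's theorem \cite{Bu} states that $t\mapsto\|t\|_2/\operatorname{vol}_{k-1}(C\cap t^\perp)$ is a norm for each origin-symmetric convex body $C$. For the unit cube, this norm equals $t_1\cdots t_k/\Phi(t)$ on positive vectors. It is invariant under permutations, so it does not increase when every $t_j$ is replaced by the mean $\bar t$. Hence $\Phi(t)\leq\sigma_kt_1\cdots t_k/\bar t$, and (3) follows from the AM--GM inequality.

For (4), the Brunn--Minkowski inequality, applied to the polytopes $\{y:\sum y_j=0,\ |y_j|\leq t_j/2\}$, shows that $\Phi^{1/(k-1)}$ is concave. So the left hand side is at most $\frac{k-2}{k-1}(\sum_j\partial_j\Phi\,v_j)^2/\Phi$. Now apply Cauchy--Schwarz and Euler's identity $\sum t_j\partial_j\Phi=(k-1)\Phi$.
\end{proof}

We will also use a trivial bound. Put $\Pi(t)=\min_l\prod_{j\neq l}t_j$. For sets of finite measure in a locally compact abelian group,
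\begin{equation}\label{eq:trivial}
(1_{X_1}*\dots*1_{X_k})(0)\leq\Pi(|X_1|,\dots,|X_k|).
\end{equation}
Equality holds if the $X_j$ are nested compact open subgroups, or if one of them is empty.

Next we describe the $p$-adic setting. Let
\[
K_i=\prod_{p\mid q_i}\Q_p,\quad \cO_i=\prod_{p\mid q_i}\Z_p,\quad K=\prod_iK_i,\quad \cO=\prod_i\cO_i,\quad G=K\times\R,
\]
with Haar measures normalised by $|\cO_i|=1$. Let $U$ be the multiplicative group generated by the primes dividing $Q$. Each element of $\pm U$ acts on $G$ by a measure-preserving automorphism, and the compact open subgroups of $K$ are the groups $d\cO$ with $d\in U$. For $S_1,\dots,S_k\subseteq G$, put
\[
T(S_1,\dots,S_k)=(1_{a_1S_1}*\dots*1_{a_kS_k})(0),\qquad T(S)=T(S,\dots,S).
\]
We call this the measure of the set of solutions. It is invariant under dilation of all the sets by an element of $U$.

A \emph{balanced} set is one of the form
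\[
S_\rho=\{(x,t)\in G:\ \rho(x)>0,\ |t|\leq\rho(x)/2\},
\]
where $\rho:K\to[0,\infty)$ is measurable, bounded and compactly supported. For balanced sets $S_j=S_{\rho_j}$, write $f_j(u)=q_j\rho_j(u/a_j)$, so that $\int f_j=|S_j|$. Then
\begin{equation}\label{eq:Trho}
T(S_1,\dots,S_k)=\int_{\sum u_j=0}\Phi(f_1(u_1),\dots,f_k(u_k)).
\end{equation}
By Lemma \ref{lem:Phi}(3), and H\"older's inequality for the $k$ functions $\prod_{j\neq l}f_j(u_j)$,
\begin{equation}\label{eq:young}
T(S_1,\dots,S_k)\leq\sigma_k\int_{\sum u_j=0}\prod_jf_j(u_j)^{1-1/k}\leq\sigma_k\prod_j|S_j|^{1-1/k}.
\end{equation}

We will also call $S(\br)=\bigcup_{j=0}^kq_j^{-1}\cO\times[-r_j/2,r_j/2]$ a star. If $\sum a_j\xi_j\in\cO$, then the tuples with $u_j\in a_j(\xi_j+\cO)$ have measure $1/Q$ in \eqref{eq:Trho}. So the count in Proposition \ref{prop:star} gives $|S(\br)|=\|\br\|$ and $T(S(\br))=F(\br)$.

\begin{definition}
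A \emph{frame} is a tuple $\xi\in K^k$ with $\sum a_j\xi_j\in\cO$. Given a frame, we put
\[
L_j=\xi_j+q_j^{-1}\cO,\qquad P_j(s)=L_j\times\Big[-\frac s{2q_j},\frac s{2q_j}\Big],\qquad P_j=P_j(1).
\]
\end{definition}

The box $P_j(s)$ has measure $s$, and plays the part of a progression with common difference $1/q_j$. Since $a_jP_j$ is a translate of $\cO\times[-\frac12,\frac12]$, we have $T(P_1,\dots,P_k)=\sigma_k$. Two different sets $L_i$ meet in at most one coset of $\cO$, so
\begin{equation}\label{eq:overlap}
|P_i(s)\cap P_j(s)|\leq s/q_2\qquad(i\neq j).
\end{equation}
The next lemma says that a box is of little use for the wrong variable.

\begin{lemma}\label{lem:box}
If $l\neq m$ and $(i,i')\neq(l,m)$, then $\|1_{a_lP_i(s)}*1_{a_mP_{i'}(s)}\|_\infty\leq s/q_2$.
\end{lemma}

\begin{proof}
Let $B=\cO\times[-s/2,s/2]$, so that $a_lP_i(s)$ is a translate of $(q_l/q_i)B$. Write $q_lq_{i'}/(q_iq_m)=b/b'$ in lowest terms. After a dilation, we must bound the measure of the intersection of translates of $bB$ and $b'B$. This is at most $s\min(b,b')/(bb')=s/\max(b,b')$. The multisets $\{l,i'\}$ and $\{i,m\}$ are different and have the same size. So some index $j\geq2$ occurs in them with different multiplicities, and then $q_j$ divides $b$ or $b'$.
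\end{proof}

\begin{lemma}\label{lem:Gamma}
We have $1/q_2\ll\Gamma-\sigma_k/k^{k-1}\ll1/q_2$.
\end{lemma}

\begin{proof}
Take the zero frame. The set $\bigcup P_j$ is a star of measure at most $k-1/q_2$, and $T(\bigcup P_j)\geq\sigma_k$. This gives the lower bound.

Now let $S$ be a star of measure $1$. Let $S_1$ be the part of $S$ lying over $L_1$, and for $j\geq2$ let $S_j$ be the part lying over $L_j\setminus\cO$. Then $S_j\subseteq P_j$ for $j\geq2$, and $S_1\subseteq P_1\cup P_0$, where $P_0=\cO\times[-\frac12,\frac12]$. The proof of Lemma \ref{lem:box} still works if $P_0$ is substituted for $P_1$ in either factor, since it only uses the exponents of $q_2,\dots,q_k$. Hence $T(S)=T(S_1,\dots,S_k)+O(1/q_2)$. The upper bound follows from \eqref{eq:young} and AM--GM.
\end{proof}

\section{Passing to balanced sets}\label{sec:transfer}

In this section the equation is fixed, and all asymptotic notation refers to $n\to\infty$. For $k=3$ the following proposition is contained in the main theorem of \cite{RSXZZ}, which is proved using arithmetic regularity. We need it for all $k$, and will give a different proof.

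\begin{proposition}\label{prop:transfer}
We have $\gamma\leq\gamma^*$, where $\gamma^*$ is the supremum of $T(S)/|S|^{k-1}$ over balanced sets $S$ of positive measure.
\end{proposition}

We will use three known results. Here $E(X,X')$ denotes the number of solutions to $x+x'=y+y'$ with $x,y\in X$ and $x',y'\in X'$.
\begin{itemize}
\item (Green and Sisask \cite[Proposition 3.2]{GS}.) For $0<\eps<1/2$, any set $A$ of $n$ integers has a partition $A_0\cup A_1\cup\dots\cup A_m$ such that $E(A_0,A)\leq\eps n^3$, and such that $|A_i|\gg_\eps n$ and $|A_i-A_i|\ll_\eps|A_i|$ for $i\geq1$.
\item (Freiman; see \cite[Chapter 5]{TV}.) A finite set $X\subseteq\Z$ with $|X-X|\leq C|X|$ lies in a proper generalised arithmetic progression of rank $O_C(1)$ and size $O_C(|X|)$.
\item (Lev \cite[Theorem 1]{Lev}; see \cite[Section 4]{Aa} for this form.) For finite $X_1,\dots,X_k\subseteq\Q$, the equation $\sum x_j=0$ has at most $\Phi(|X_1|,\dots,|X_k|)+O((\sum|X_j|)^{k-2})$ solutions with $x_j\in X_j$.
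\end{itemize}

\begin{proof}[Proof of Proposition \ref{prop:transfer}]
Take a sequence of sets $A$, with $n=|A|\to\infty$ and $T(A)/n^{k-1}\to\gamma$. We will pass to subsequences freely. Fix $\eps>0$ and partition $A$ as above. For $j\neq l$, Cauchy--Schwarz gives
\[
E(a_jA_0,a_lA)\leq E(A_0,A_0)^{1/2}E(A,A)^{1/2}\leq\eps^{1/2}n^3.
\]
By a second application of Cauchy--Schwarz, at most $k\eps^{1/4}n^{k-1}$ solutions involve $A_0$.

Apply Freiman's theorem to the other parts. We may assume that each side length of each progression is constant or tends to infinity. Splitting along the constant sides, we partition $A\setminus A_0$ into a fixed number of pieces $B_\alpha$, each lying in a proper progression of size $O_\eps(n)$ whose sides all tend to infinity. Let $d_\alpha\in U$ be such that the steps of this progression generate a dense subgroup of $d_\alpha\cO$. Then $B_\alpha$ lies in one coset of $d_\alpha\cO$, and for each fixed $h$ the progression is asymptotically equidistributed modulo $Q^hd_\alpha\cO$. Therefore
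\begin{equation}\label{eq:ac}
|B_\alpha\cap(x+Q^hd_\alpha\cO)|\leq(C_\eps+o(1))\,n/Q^h\qquad\text{for all }x.
\end{equation}

We may assume that each $p$-adic valuation $v_p(d_\alpha/d_\beta)$ is constant or tends to $\pm\infty$. Suppose that $v_p(d_\alpha/d_\beta)\to+\infty$, and consider the solutions with $x_j\in B_\alpha$ and $x_l\in B_\beta$. Once the other variables are fixed, $x_l$ is confined to one coset of $a_l^{-1}a_jd_\alpha\Z_p$, which contains $o(n)$ elements of $B_\beta$ by \eqref{eq:ac}. So there are $o(n^{k-1})$ such solutions. Group the pieces into classes, within which the ratios $d_\alpha/d_\beta$ are constant. Since $\eps$ is arbitrary and $x\mapsto x^{k-1}$ is superadditive, it is enough to prove that
\begin{equation}\label{eq:class}
T(B)\leq\gamma^*|B|^{k-1}+o(n^{k-1})
\end{equation}
for the union $B$ of one class. After dilating $B$ and subdividing the pieces, we may assume that $B_\alpha\subseteq\xi_\alpha+\cO$ with $\xi_\alpha\in\Q$, and that \eqref{eq:ac} holds with $d_\alpha=1$.

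Next we will arrange for $\xi=(\xi_\alpha)$ to be bounded in $K$. We may assume that the same linear forms $\sum_ja_j\xi_{\alpha_j}$ take values in $\cO$ throughout the sequence. Let $v$ be the image of $\xi$ under a fixed rational projection onto the common kernel of these forms. Then $\xi-v$ is a fixed linear function of their values, so its coordinates are bounded in $K$. Translate each $B_\alpha$ by $(Q^H-1)v_\alpha$, where $H$ is very large in terms of $B$. Every solution is carried to a solution. The pieces remain disjoint, because those with different $v_\alpha$ become far apart in $\R$. Finally, $Q^Hv_\alpha\in\cO$, so $B$ now lies in a fixed compact subset of $K$.

By \eqref{eq:ac}, we may assume that the measures $n^{-1}\sum_{x\in B}\delta_x$ on $K$ converge weakly to a bounded, compactly supported density $\rho$. Let $f_j(u)=q_j\rho(u/a_j)$, and let $f_j^h$ be its average over cosets of $Q^h\cO$. Split each set $a_jB$ according to these cosets, and apply Lev's theorem to each tuple of cosets with sum zero. By the homogeneity of $\Phi$,
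\[
\limsup\frac{T(B)}{n^{k-1}}\leq\int_{\sum u_j=0}\Phi(f_1^h(u_1),\dots,f_k^h(u_k)).
\]
As $h\to\infty$, the functions $f_j^h$ remain bounded and converge to $f_j$ in $L^1$. So the right hand side tends to $T(S_\rho)$. Since $|S_\rho|=\lim|B|/n$, this proves \eqref{eq:class}.
\end{proof}

\section{The approximate structure of sets with many solutions}\label{sec:stab}

In this section and the next, $k$ is fixed and we consider a sequence of equations with $q_2\to\infty$. The notation $o(1)$ refers to this limit. We say that $S\subseteq G$ is \emph{close} to a frame if $|S\,\triangle\bigcup_jP_j|=o(1)$.

\begin{proposition}\label{prop:stab}
Suppose that $S$ is balanced, $|S|=k$ and $T(S)\geq\sigma_k$. Then $dS$ is close to a frame, for some $d\in U$.
\end{proposition}

The proof has two halves. The first is a stability version of the colouring argument in \cite{Aa}. The partition to which it is applied comes from randomly rounding a local density, a device used in \cite{RSXZZ} for the coefficients $(1,1,a)$.

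\begin{lemma}\label{lem:rainbow}
Under the hypotheses of Proposition \ref{prop:stab}, there are disjoint balanced sets $S_1,\dots,S_k\subseteq S$ with $|S_j|=1+o(1)$ and $T(S_1,\dots,S_k)\geq\sigma_k-o(1)$.
\end{lemma}

\begin{proof}
Fix $i\geq2$, and view $G$ as the product of $K_i$ and the remaining factors. For $x\in S$, let $g_i(x)$ be the measure of the fibre of $S$ over the $K_i$-coordinate of $x$. The corresponding fibre of $a_jS$ has measure $t_j=q_i^{1_{i=j}}g_i(x)$. If $\max t_j>R\min t_j$, then $\Pi(t)\leq R^{-1}\sum_l\prod_{j\neq l}t_j$. Applying \eqref{eq:trivial} in the fibres, we see that, apart from a set of solutions of measure $O(1/R)$, the $k$ numbers $q_i^{1_{i=j}}g_i(x_j)$ are within a factor $R$ of one another. Take $R=\log q_2$.

Choose $\beta_2,\dots,\beta_k$ uniformly at random from $[0,1]$, and for almost every $x\in S$ put
\[
\ell(x)=\big(\lfloor\beta_i+\log g_i(x)/\log q_i\rfloor\big)_{i=2}^k\in\Z^{k-1}.
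\]
Let $e_1=0$, and let $e_2,\dots,e_k$ be the standard basis. For each non-exceptional solution, $\ell(x_j)+e_j$ is independent of $j$ with probability $1-O(\log R/\log q_2)$. So we can fix the $\beta_i$ in such a way that the balanced sets $R_v=\{x\in S:\ell(x)=v\}$ satisfy
\begin{equation}\label{eq:levels}
\sigma_k-o(1)\leq\sum_dT(R_{d-e_1},\dots,R_{d-e_k})\leq\sigma_k\sum_d\mu_d^{k-1},
\end{equation}
where $\mu_d=\prod_j|R_{d-e_j}|^{1/k}$. The second inequality is \eqref{eq:young}.

Call $\Delta_d=\{d-e_1,\dots,d-e_k\}$ a simplex, and say that two points of $\Z^{k-1}$ are adjacent if some simplex contains both. Two simplices share at most one point. Colour $\Z^{k-1}$ using the homomorphism to $\Z/k\Z$ with $e_j\mapsto j-1$, so that every simplex has one point of each colour. Let $X_c$ be the sum of $|R_v|$ over the points of colour $c$, and put
\[
Y_c=\sum_d\ \prod_{v\in\Delta_d\text{ not of colour }c}|R_v|,\qquad Z_c=\prod_{c'\neq c}X_{c'}.
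\]
The terms of $Y_c$ are distinct terms in the expansion of $Z_c$. So, by H\"older and AM--GM,
\[
\sum_d\mu_d^{k-1}\leq\prod_cY_c^{1/k}\leq\prod_cZ_c^{1/k}=\prod_cX_c^{1-1/k}\leq1.
\]
Comparing with \eqref{eq:levels}, we find that $X_c=1+o(1)$ and $Z_c-Y_c=o(1)$ for every $c$.

Also $\sum_d\mu_d\leq k$ by AM--GM, so $\mu_{d_0}\gg1$ for some $d_0$. Thus $|R_v|\gg1$ for all $v\in\Delta_{d_0}$. If a point $v$ fails to be adjacent to some point of $\Delta_{d_0}$ of a different colour, then a term of some $Z_c-Y_c$ has size $\gg|R_v|$, and so $|R_v|=o(1)$.

Every simplex other than $\Delta_{d_0}$ contains such a point $v$. Indeed, a point outside $\Delta_{d_0}$ which is adjacent to both $d_0-e_i$ and $d_0-e_j$ has the form $d_0+e_l-e_i-e_j$ with $l\neq i,j$, and is adjacent to no third point of $\Delta_{d_0}$. This settles the case $k\geq4$. If $k=3$ there are three such points, and no two of them are adjacent, whereas any other simplex has two points outside $\Delta_{d_0}$.

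It follows that $\max_{d\neq d_0}\mu_d=o(1)$, so the terms with $d\neq d_0$ contribute $o(1)$ to \eqref{eq:levels}. Hence $\mu_{d_0}\geq1-o(1)$, and we may take $S_j=R_{d_0-e_j}$.
\end{proof}

The second half is a form of the fact, going back to Fournier \cite{Fo}, that near equality in Young's inequality with constant $1$ comes from compact open subgroups.

\begin{proof}[Proof of Proposition \ref{prop:stab}]
Take the sets $S_j$ from Lemma \ref{lem:rainbow}. Let $f_j$ be as in \eqref{eq:Trho}, rescaled by a factor $1+o(1)$ to be a probability density. On the group $\sum u_j=0$, consider the probability densities $p_l=\prod_{j\neq l}f_j(u_j)$. By \eqref{eq:young} their geometric mean has integral $1-o(1)$. H\"older's inequality then gives $\int\sqrt{p_lp_m}=1-o(1)$, and so $\|p_l-p_m\|_1=o(1)$ for all $l,m$.

Let $V_j,V_j'$ be independent random variables with density $f_j$, and let $D_l(h)=\|f_l(\cdot+h)-f_l\|_1$. For distinct $j,l,m$, compare the laws of $(u_j,u_l)$ under $p_l$ and $p_m$. This gives $\E\|g(-V_j-\cdot)-f_l\|_1=o(1)$, where $g=\conv_{i\neq j,l}f_i$. Therefore $\E D_l(V_j-V_j')=o(1)$ for $j\neq l$. The same holds for $j=l$, since $D_l$ is even, bounded and subadditive, and the law of $V_l$ is within $o(1)$ of that of $-\sum_{j\neq l}V_j$ in total variation.

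Put $D=\sum_lD_l$. By Markov's inequality there are $\eta=o(1)$ and points $z_j\in K$ such that $f_j$ gives mass at least $1-\eta$ to $X_j=\{u:D(u-z_j)\leq\eta\}$. If $D(h)\leq1$, then $f_1$ gives mass at least $1/2-\eta$ to $X_1+h$. So $X_1$ meets $X_1+h$, and $D(h)\leq2\eta$. It follows that $\Lambda=\{D\leq1\}=\{D\leq2\eta\}$ is a subgroup. It is compact and open, since $D$ is continuous and tends to $2k$ at infinity.

Each $f_j$ is within $2\eta$ of its average over cosets of $\Lambda$, and gives mass at least $1-\eta$ to $z_j+\Lambda$. So it is within $o(1)$ in $L^1$ of the uniform density on that coset. After dilating $S$, we may assume that $\Lambda=\cO$. Then $\sum z_j\in\cO$, as otherwise $T(S_1,\dots,S_k)=o(1)$. Thus $\xi_j=z_j/a_j$ defines a frame with $|S_j\triangle P_j|=o(1)$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

Put
\[
\cL(S)=T(S)-\Gamma|S|^{k-1},
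\]
so that $\cL\leq0$ on stars. We will describe three operations on balanced sets close to a frame. None of them decreases $\cL$, and together they produce a star. By Lemmas \ref{lem:Phi}(1) and \ref{lem:Gamma},
\begin{equation}\label{eq:price}
\Gamma(x^{k-1}-y^{k-1})=(\tau+o(1))(x-y)\qquad\text{whenever }x,y=k+o(1).
\end{equation}
One may think of $\tau$ as the number of solutions which a point must supply in order to be worth keeping.

\subsection*{Tidying}
The number of solutions having a given point $(x,t)\in G$ as the $j$th variable is measured by
\[
\phi_j(x,t)=\Big(\conv_{l\neq j}1_{a_lS_l}\Big)(-a_jx,-a_jt).
\]
We write $\phi_j^S$ when every $S_l$ equals $S$.

\begin{lemma}\label{lem:pot}
Suppose that $|P_l\setminus S_l|+|S_l\setminus\bigcup_iP_i|=o(1)$ for each $l$. Then, uniformly on $G$,
\[
\phi_j(x,t)=1_{L_j}(x)\psi(q_jt)+o(1).
\]
\end{lemma}

\begin{proof}
The convolution has at least two factors, each bounded by $1$ and with integral $O(1)$. So changing a set by measure $o(1)$ changes $\phi_j$ by $o(1)$, and we may assume that $P_l\subseteq S_l\subseteq\bigcup_iP_i$. The choice $S_l=P_l$ gives the main term exactly. Any other choice of one box for each variable contributes $O(1/q_2)$, by Lemma \ref{lem:box}.
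\end{proof}

Put $\phi(x,t)=\sum_j1_{L_j}(x)\psi(q_jt)$. We call a balanced set $S$ \emph{tidy} if, for some $\eta=o(1)$,
\[
\{\phi\geq\tau+\eta\}\subseteq S\subseteq\{\phi\geq\tau-\eta\}.
\]
Since the $j$th term of $\phi$ is supported on $P_j(k)$, a tidy set satisfies
\begin{equation}\label{eq:sandwich}
\bigcup_jP_j(1-o(1))\subseteq S\subseteq\bigcup_jP_j(1+o(1))\cup\bigcup_{j\neq l}\big(P_j(k)\cap P_l(k)\big).
\end{equation}
By \eqref{eq:overlap}, any set satisfying \eqref{eq:sandwich} is close to the frame.

\begin{lemma}\label{lem:tidy}
Let $S$ be a balanced set close to a frame. Then, for a suitable $\eta=o(1)$, the tidy set
\[
S'=\big(S\cup\{\phi\geq\tau+\eta\}\big)\cap\{\phi\geq\tau-\eta\}
\]
satisfies $\cL(S')\geq\cL(S)$.
\end{lemma}

\begin{proof}
The set $\{\phi\geq\tau\}$ is close to the frame, and $S'$ lies between $S\cap\{\phi\geq\tau\}$ and $S\cup\{\phi\geq\tau\}$. So $S'$ is close to the frame, with a bound independent of $\eta$. Replace $S$ by $S'$ in one variable at a time. Lemma \ref{lem:pot} and \eqref{eq:price} give
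\[
\cL(S')-\cL(S)=\int(1_{S'}-1_S)(\phi-\tau+o(1)),
\]
where the error is bounded independently of $\eta$. If $\eta$ exceeds this error, the integrand is non-negative.
\end{proof}

We will need two pointwise facts about a tidy set $S_\rho$. First, for $x\in\bigcup L_j$, let $i(x)$ be the least index with $x\in L_{i(x)}$. This index gives the largest term of $\phi(x,t)$, so $\psi(q_{i(x)}\rho(x)/2)$ lies between $(\tau-\eta)/k$ and $\tau+\eta$. Hence there is a compact set $J\subseteq(0,\frac{k-1}2)$, depending only on $k$, with
\begin{equation}\label{eq:J}
q_{i(x)}\rho(x)/2\in J.
\end{equation}
Second, let $L_j^\circ$ be obtained from $L_j$ by removing every $L_i$ with $i\neq j$ and $q_i\leq4kq_j$. At most $k$ cosets of $\cO$ are removed, and none is removed unless $q_j\geq q_2/4k$. Over $L_j^\circ$, every other box $P_i(k)$ lies inside $P_j(1/4)$. So \eqref{eq:sandwich} alone implies that
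\begin{equation}\label{eq:regular}
|L_j^\circ|=(1-o(1))|L_j|,\qquad q_j\rho=1+o(1)\text{ uniformly on }L_j^\circ.
\end{equation}

\subsection*{Averaging}
Say that $S_\rho$ is \emph{periodic} if $\rho$ is constant on cosets of $\cO$.

\begin{lemma}\label{lem:average}
Let $S_\rho$ be tidy, and let $\bar\rho$ be the average of $\rho$ over cosets of $\cO$. Then $S_{\bar\rho}$ is tidy and periodic, and $\cL(S_{\bar\rho})\geq\cL(S_\rho)$.
\end{lemma}

\begin{proof}
Put $\delta=\rho-\bar\rho$ and $\rho_s=\bar\rho+s\delta$ for $0\leq s\leq1$. The level sets of $\phi$ are periodic, so each $S_{\rho_s}$ is tidy. These sets all have the same measure. It is therefore enough to show that $\mathcal T(s)=T(S_{\rho_s})$ is concave and has $\mathcal T'(0)=0$.

By \eqref{eq:Trho} and Lemma \ref{lem:Phi}(1),
\[
\mathcal T'(0)=\sum_j\int_K\phi_j^{S_{\bar\rho}}\big(x,\bar\rho(x)/2\big)\,\delta(x)\,dx.
\]
The convolution defining $\phi_j^{S_{\bar\rho}}$ is invariant under $\sum_{l\neq j}a_l\cO$, which equals $\cO$ by coprimality. So the first factor of the integrand is constant on cosets of $\cO$, and $\mathcal T'(0)=0$.

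Now fix $s$. Write $x_j=u_j/a_j$, $t_j=q_j\rho_s(x_j)$ and $v_j=q_j\delta(x_j)$. The function $\mathcal T'$ is Lipschitz, and for almost every $s$,
\[
\mathcal T''(s)=\int_{\sum u_j=0}\ \sum_{j,l}\partial_j\partial_l\Phi(t)\,v_jv_l,
\]
the integral being over tuples with every $x_j\in\bigcup_iL_i$. We will compare this with
\[
\cE=\int_{\bigcup L_i}\frac{\delta(x)^2}{\rho_s(x)}\,dx.
\]
Call an index $j$ \emph{regular} for a tuple if $x_j\in L_j^\circ$.

\emph{Tuples with at least two irregular indices.} By Lemma \ref{lem:Phi}(4), the integrand is at most $(k-2)\sum_j\partial_j\Phi(t)v_j^2/t_j$. Fix $j$ and $x_j$. Some index other than $j$ is irregular. So the integral of $\partial_j\Phi(t)$ over the remaining variables is at most the difference between the values of $\phi_j(x_j,\rho_s(x_j)/2)$ for the two choices $S_l=S_{\rho_s}$ and $S_l=S_{\rho_s}\cap(L_l^\circ\times\R)$. By \eqref{eq:regular} and Lemma \ref{lem:pot}, this difference is $o(1)$. Since $(v_j^2/t_j)\,du_j=(\delta^2/\rho_s)(x_j)\,dx_j$, these tuples contribute at most $o(1)\cE$.

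\emph{Tuples with at most one irregular index.} Call the set of these $\Omega$. If $x_l\in L_l$ for all $l\neq j$, then $x_j\in L_j$, by the definition of a frame. Thus $\Omega$ lies in the set where $x_j\in L_j$ for every $j$. That set has measure $1$, and we regard it as a probability space. On it, the $x_j$ are uniformly distributed on the $L_j$ and are pairwise independent.

The diagonal terms $\partial_j^2\Phi(t)v_j^2$ are non-positive. If $i(x_j)=j$ and all the other indices are regular, then $\partial_j^2\Phi(t)\leq-c$ for some $c=c(k)>0$, by \eqref{eq:J}, \eqref{eq:regular} and Lemma \ref{lem:Phi}(2). Conditionally on $x_j$, all the other indices are regular with probability $1-o(1)$. So the diagonal terms contribute at most
\[
-\frac c2\sum_jq_j\int_{i(x)=j}\delta(x)^2\,dx\leq-c'\cE,
\]
where $c'=c'(k)>0$ and we have used \eqref{eq:J} again.

It remains to treat the terms with $j\neq l$. On $\Omega$, if $t_j>k$ then $j$ is the only irregular index, and $\Phi$ is locally independent of $t_j$. So we may replace each $v_j$ by $\tilde v_j=v_j1_{t_j\leq k}$, which satisfies $\E\tilde v_j^2\leq k\cE$. Put $\beta=\partial_1\partial_2\Phi(1,\dots,1)$, and write
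\[
1_\Omega\,\partial_j\partial_l\Phi(t)=\beta\,1_{j,l\text{ regular}}+W.
\]
Then $W=O(1)$, and $W=o(1)$ when all the indices are regular. Hence $\E W^2=o(1)$. Independence and Cauchy--Schwarz give $|\E(W\tilde v_j\tilde v_l)|=o(1)\cE$. The term involving $\beta$ contributes nothing, because $x_j$ and $x_l$ are independent and $\delta$ has mean zero on $L_j^\circ$.

Altogether $\mathcal T''(s)\leq(o(1)-c')\cE\leq0$.
\end{proof}

\subsection*{Centring}
A tidy periodic set still need not be a star, since the $L_j$ need not pass through a common coset of $\cO$ and $\rho$ need not be constant along them. We will correct this for one coefficient at a time.

Say that $S$ is \emph{$i$-centred} if each of its fibres in the direction of $K_i$ is $\emptyset$, $\cO_i$ or $q_i^{-1}\cO_i$. This property is preserved by unions and intersections. Say that a frame is $i$-centred if the $K_i$-component of every $\xi_j$ is zero. In that case the boxes $P_j(s)$, and the sets $\{\phi\geq c\}$ for $c>0$, are $i$-centred.

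\begin{lemma}\label{lem:centre}
Let $S$ be tidy and periodic with respect to a frame $\xi$, and suppose that $q_i>1$. Let $\xi'$ be the frame obtained by setting the $K_i$-components of $\xi$ to zero. Then there is a balanced, periodic, $i$-centred set $S'$, close to $\xi'$, with $\cL(S')\geq\cL(S)$. If $S$ and $\xi$ are $j$-centred for some $j\neq i$, then so is $S'$.
\end{lemma}

\begin{proof}
Write $q=q_i$ and $G=K_i\times H$, where $H=K'\times\R$ and $K'=\prod_{j\neq i}K_j$. Points of $H$ will be written $h=(y,t)$. Multiplication by $a_j$ preserves the measure on $H$ if $j\neq i$, and multiplies it by $q$ if $j=i$.

\emph{A relaxation.} To a function $\nu:H\to[0,\infty)$ we associate functions $s_j$ on $H$, all with the same integral as $\nu$, by
\[
s_j(a_jh)=\nu(h)\quad(j\neq i),\qquad s_i(a_ih)=\nu(h)/q.
\]
Put
\[
\widetilde T(\nu)=\int_{\sum u_j=0}\Pi(s_1(u_1),\dots,s_k(u_k)).
\]
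In such integrals we will write $u_j=a_jh_j$ and $h_j=(y_j,t_j)$. If $\nu$ gives the measures of the $K_i$-fibres of a set, then $s_j$ does the same for its dilate by $a_j$. So, by \eqref{eq:trivial}, $\widetilde T(\nu)$ is an upper bound for the value of $T$ on that set, and equality holds if the set is $i$-centred.

From now on, let $\nu$ give the measures of the fibres of $S$. It is integer-valued, and is even and non-increasing in $|t|$. Let $W=\{\nu>0\}$, and let $Y$ be the projection of $L_i$ to $K'$. Thus $Y$ is a single coset of $\prod_{j\neq i}\cO_j$, and $\nu(y,t)$ is the same for all $y\in Y$. Let $\nu'$ equal $\min(\nu,q)$ on $Y\times\R$, and $\min(\nu,1)$ elsewhere. Then
\[
\nu'(y,t)=1_W(y,t)+(q-1)1_Y(y)\lambda(t),
\]
where $\lambda:\R\to[0,1]$ is even and non-increasing in $|t|$. Put $r=\int\lambda$ and $\bar\lambda=I_r$, and let $\bar\nu$ be obtained from $\nu'$ by replacing $\lambda$ with $\bar\lambda$. Note that $\lambda>0$ on $[-r/2,r/2]$. The function $\bar\nu$ gives the measures of the fibres of
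\[
S'=(\cO_i\times W)\cup\big(q^{-1}\cO_i\times Y\times[-r/2,r/2]\big).
\]
This set is balanced, periodic and $i$-centred, and it is $j$-centred if $S$ and $\xi$ are.

Let $E_j$ be the projection of $P_j(k)$ to $H$, and let $E'=\bigcup_{j\neq l}(E_j\cap E_l)$. As in \eqref{eq:overlap}, $|E'|=O(1/q_2)$. We have
\[
\nu,\ \nu',\ \bar\nu\ \leq\ \nu^+:=q1_{E_i}+\sum_{j\neq i}1_{E_j}.
\]
By \eqref{eq:sandwich}, $\lambda(t)=1$ for $2q|t|\leq1-o(1)$. On the other hand, for $2q|t|\geq1+o(1)$ we have $\nu\leq\sum_{j\neq i}1_{E_j}$, and so $(q-1)1_Y\lambda\leq k1_{E'}$. It follows that $qr=1+o(1)$. Hence $S'$ satisfies \eqref{eq:sandwich} for the frame $\xi'$, and in particular is close to it.

We will prove that
\begin{equation}\label{eq:two}
\widetilde T(\nu)-\widetilde T(\nu')\leq o(1)\|\nu-\nu'\|_1\qquad\text{and}\qquad\widetilde T(\nu')\leq\widetilde T(\bar\nu).
\end{equation}
This is enough. Indeed, $T(S)\leq\widetilde T(\nu)$, $T(S')=\widetilde T(\bar\nu)$ and $|S|-|S'|=\|\nu-\nu'\|_1$, so \eqref{eq:price} then gives $\cL(S')\geq\cL(S)$.

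Write $s_j'$, $\bar s_j$ and $s_j^+$ for the functions associated to $\nu'$, $\bar\nu$ and $\nu^+$. Put $\Pi_j(s)=\min_{l\neq j}\prod_{m\neq j,l}s_m$. This is non-decreasing in each variable, and
\begin{equation}\label{eq:Pij}
\Pi(s)=\Pi_j(s)\min\Big(s_j,\ \max_{l\neq j}s_l\Big).
\end{equation}

\begin{claim}\label{clm:rare}
Fix $j$ and $u_j$. The integral of $\Pi_j(s^+)$ over those values of the other variables for which $\sum_m u_m=0$, and $s_l^+>1$ for some $l\neq i,j$, is $O(1/q_2)$.
\end{claim}

First consider the tuples with $h_l\in E_i$ for some $l\neq i,j$. Bound $\Pi_j(s^+)$ by $\prod_{m\neq j,l}s_m^+$. For any $m\neq j,l$, the contribution is then $O(\|1_{a_lE_i}*s_m^+\|_\infty)$. Now $s_m^+$ is the sum over $i'$ of the fibre measures of the boxes $a_mP_{i'}(k)$. The $K_i$-component of each such box lies in one coset of $q^{-1}\cO_i$, while $a_lP_i(k)$ is the product of a full coset of $q^{-1}\cO_i$ with $a_lE_i$. So each value of $1_{a_lE_i}*s_m^+$ is a sum of $k$ values of convolutions $1_{a_lP_i(k)}*1_{a_mP_{i'}(k)}$. Since $i\neq l$, Lemma \ref{lem:box} bounds these by $k/q_2$.

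For the remaining tuples we have $s_m^+\leq k$ for all $m\neq j$, and $h_l\in E'$ for some $l\neq i,j$. They contribute $O(|E'|)$. This proves the claim.

\emph{The first inequality in \eqref{eq:two}.} Replace $s_j$ by $s_j'$ for one $j$ at a time, starting with $j=i$. By \eqref{eq:Pij}, each replacement lowers the integrand by at most $(s_j-s_j')\Pi_j$, and does so only where $s_j'$ is smaller than the current value of some other $s_l$. As $\int(s_j-s_j')=\|\nu-\nu'\|_1$, it is enough to show that, for each fixed $u_j$ with $s_j>s_j'$, the integral of $\Pi_j$ over these tuples is $o(1)$.

If $j\neq i$ then $s_j'\geq1$, while $s_i$ has already been replaced by $s_i'\leq1$. So $s_l^+>1$ for some $l\neq i,j$, and Claim \ref{clm:rare} applies. If $j=i$, the claim deals with the tuples in which $s_l>1$ for some $l\neq i$. In the others, $\Pi_i(s)=\prod_{l\neq i}1_W(h_l)$, and a loss requires $s_i'<1$. Together with $s_i>s_i'$, this forces $y_i\notin Y$. The integral is then at most $\phi_i^{S'}(0,y_i,t_i)$, which is $o(1)$ by Lemma \ref{lem:pot} for the frame $\xi'$.

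\emph{The second inequality in \eqref{eq:two}.} Given a tuple $u$, consider the indices $l\neq i$ with $y_l\in Y$. Let $l(u)$ be the one with $|t_l|$ least, taking the smallest index in case of a tie. If there are no such indices, let $l(u)$ be the smallest index other than $i$. Suppose that $\lambda_1,\dots,\lambda_k$ are each equal to $\lambda$ or $\bar\lambda$, and now let $s_m$ be the $m$th function associated to $1_W+(q-1)1_Y\lambda_m$. Put
\[
\Theta(\lambda_1,\dots,\lambda_k)=\int_{\sum u_j=0}1_W(h_{l(u)})\prod_{m\neq l(u)}s_m(u_m).
\]
If the $\lambda_m$ are all the same and every $h_m$ lies in $W$, then $s_{l(u)}$ is the largest of the $s_m$. Hence $\Theta(\lambda,\dots,\lambda)=\widetilde T(\nu')$ and $\Theta(\bar\lambda,\dots,\bar\lambda)=\widetilde T(\bar\nu)$.

The advantage of $\Theta$ is that it is affine in each argument. Replace $\lambda$ by $\bar\lambda$ in one argument at a time, this time leaving the $i$th until last. Setting $t_*=r/2$ and using $\int(\lambda-\bar\lambda)=0$, we obtain
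\begin{equation}\label{eq:swap}
\widetilde T(\nu')-\widetilde T(\bar\nu)=(q-1)\sum_j\int_\R(\lambda-\bar\lambda)(t)\,\big(p_j(t)-p_j(t_*)\big)\,dt.
\end{equation}
Here $p_j(t)$ is the average over $y\in Y$ of the integral of
\[
1_{l(u)\neq j}\ 1_W(h_{l(u)})\prod_{m\neq j,l(u)}s_m(u_m)
\]
over the tuples with $h_j=(y,t)$, the $s_m$ taking their values at the time of the $j$th replacement. Each $p_j$ is even. The function $\lambda-\bar\lambda$ is non-positive for $|t|<t_*$ and non-negative for $|t|>t_*$. Put
\[
\omega(t)=\min\big(1,\big||t|/t_*-1\big|\big),\qquad\Delta=\int|\lambda-\bar\lambda|\,\omega.
\]

\begin{claim}\label{clm:small}
For $j\neq i$, the $j$th integral in \eqref{eq:swap} is at most $o(1)\Delta$.
\end{claim}

Suppose that $\lambda(t)>0$. If $l=l(u)\neq j$, then $y_l\in Y$ and $|t_l|\leq|t|$, so $\lambda(t_l)>0$ and $s_l^+>1$. Let $\hat s_m$ be associated to $\max(\nu',\bar\nu)$. Then $\hat s_l$ is the largest of the $\hat s_m$, so
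\[
\prod_{m\neq j,l}s_m\leq\prod_{m\neq j,l}\hat s_m=\Pi_j(\hat s)\leq\Pi_j(s^+).
\]
Claim \ref{clm:rare} now gives $p_j(t)=o(1)$.

Next, $p_j(t)/t^{k-2}$ is non-increasing for $t>0$. To see this, substitute $t_m=tw_m$ in the $k-2$ real integrations. The index $l(u)$ is then independent of $t$, while $1_W$ and the $s_m$ are non-increasing in $t$. These two facts give
\[
p_j(t)-p_j(t_*)\leq o(1)\omega(t)\quad(t>t_*,\ \lambda(t)>0),\qquad p_j(t_*)-p_j(t)\leq o(1)\omega(t)\quad(0<t<t_*),
\]
and the claim follows.

\begin{claim}\label{clm:gain}
The $i$th integral in \eqref{eq:swap} is at most $-c\Delta$, for some $c=c(k)>0$.
\end{claim}

At the last replacement all the other arguments equal $\bar\lambda$, so the integrand defining $p_i$ is $\Pi_i(\bar s)$. Since $S'$ is $i$-centred, $p_i(t)$ is therefore the average of $\phi_i^{S'}(0,y,t)$ over $y\in Y$. Write $S'=S_{\rho'}$ and $x=(0,y)\in K$. Then $\phi_i^{S'}(x,t)$ is the integral of
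\[
\Big(\conv_{m\neq i}I_{q_m\rho'(x_m)}\Big)(qt)
\]
over the $u_m=a_mx_m\in K$ with $\sum_{m\neq i}u_m=-a_ix$. Each of these functions is non-increasing in $|t|$. For the frame $\xi'$ we have $x\in L_i$, so the tuples with $x_m\in L_m$ for all $m\neq i$ have measure $1$, and each $x_m$ is uniformly distributed on $L_m$. By \eqref{eq:regular}, on a set of tuples of measure $1-o(1)$ all the lengths $q_m\rho'(x_m)$ are $1+o(1)$. Lemma \ref{lem:Phi}(2) shows that the corresponding functions have derivative at most $-c''q$ for $qt\in[\frac14,\frac34]$, where $c''=c''(k)>0$. As $qt_*=\frac12+o(1)$, we conclude that $p_i(t_*)-p_i(t)\gg\omega(t)$ for $t>t_*$, and $p_i(t)-p_i(t_*)\gg\omega(t)$ for $0<t<t_*$. This proves the claim.

By Claims \ref{clm:small} and \ref{clm:gain}, the right hand side of \eqref{eq:swap} is non-positive. This proves \eqref{eq:two}, and with it the lemma.
\end{proof}

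We can now put the pieces together.

\begin{proof}[Proof of Theorem \ref{thm:main}]
The lower bound follows from Proposition \ref{prop:star}, on adding $o(n)$ elements to a suitable star. If the upper bound fails for every choice of $C_k$, then there is a sequence of equations with $q_2\to\infty$ and $\gamma>\Gamma$. For each of them, Proposition \ref{prop:transfer} gives a balanced set $S$ with $\cL(S)>0$. Rescaling the real coordinate, we may assume that $|S|=k$. Then $T(S)\geq\sigma_k$ by Lemma \ref{lem:Gamma}.

By Proposition \ref{prop:stab}, we may assume that $S$ is close to a frame. By Lemmas \ref{lem:tidy} and \ref{lem:average}, we may assume that it is tidy and periodic. Now, for each $i$ with $q_i>1$ in turn, apply Lemma \ref{lem:centre} and then Lemma \ref{lem:tidy}. The latter preserves periodicity, and preserves the property of being $j$-centred whenever the frame is $j$-centred.

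We end with a set $S_\rho$ which has $\cL(S_\rho)>0$, is tidy and periodic for the zero frame, and is $i$-centred for every $i$. So $\rho$ is supported on $\bigcup_jq_j^{-1}\cO$. It takes one value $r_0$ on $\cO$, and one value $r_j\leq r_0$ on each $q_j^{-1}\cO\setminus\cO$. Thus $S_\rho$ is a star, which contradicts $\cL(S_\rho)>0$.
\end{proof}

\section{Evaluating the constant}\label{sec:cor}

\begin{proof}[Proof of Corollary \ref{cor:rate}]
The formula \eqref{eq:F} involves only the $q_j$, and the last assertion is Lemma \ref{lem:Gamma}. By \eqref{eq:Phi}, the domain in the definition of $\Gamma$ is a finite union of rational polytopes, on each of which $F$ is a polynomial with rational coefficients. So $\Gamma$ is algebraic, by the Tarski--Seidenberg theorem.

If $k=3$, these polynomials are quadratic. A maximiser lies in the relative interior of a face of one of the polytopes, and is a critical point of the relevant polynomial on the affine hull of that face. These critical points form a rational affine subspace on which the polynomial is constant. Hence $\Gamma$ is rational.
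\end{proof}

For $k=3$, write $(q_1,q_2,q_3)=(a,b,c)$, $w_0=1$ and $w_j=q_j-1$. Then \eqref{eq:F} reads
\begin{equation}\label{eq:F3}
\begin{aligned}
abc\,F(\br)={}&\sum_{i\in\{0,1\}}\sum_{j\in\{0,2\}}\sum_{l\in\{0,3\}}w_iw_jw_l\,\Phi(ar_i,br_j,cr_l)+w_1\sum_{i\in\{0,1\}}w_i\,\Phi(ar_i,br_1,cr_1)\\
&+w_2\sum_{j\in\{0,2\}}w_j\,\Phi(ar_2,br_j,cr_2)+w_3\sum_{l\in\{0,3\}}w_l\,\Phi(ar_3,br_3,cr_l).
\end{aligned}
\end{equation}

\begin{proof}[Proof of Corollary \ref{cor:pattern}]
Only \eqref{eq:closed} remains to be proved. Take $(a,b,c)=(1,M,M+1)$, so that $w_1=0$. Put $f=r_0$, $g=Mr_2$ and $h=(M+1)r_3$, and also
\[
(z_1,z_2,z_3)=(r_0,\ (M-1)r_2,\ Mr_3).
\]
The constraint $\|\br\|=1$ becomes $z_1+z_2+z_3=1$. Since $\Phi\leq\Pi$, every term of \eqref{eq:F3} other than $M(M-1)\Phi(f,g,h)$ is $O(M)$. So $F\leq\frac34(z_1z_2z_3)^{2/3}+O(1/M)$. As $\Gamma\geq1/12$, any maximiser has $z_i=1/3+o(1)$ as $M\to\infty$.

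In that region we know which polynomial represents each term of \eqref{eq:F3}, and we find that
\begin{align*}
M(M+1)F={}&Mf^2+(M-1)fg+Mfh+\frac{(M-1)(M^2+1)}{M^2}g^2+\frac{M^2}{M+1}h^2\\
&+\frac{M(M-1)}4\big(2fg+2fh+2gh-f^2-g^2-h^2\big).
\end{align*}
Using $z_1+z_2+z_3=1$, this becomes
\[
F=\frac14+\frac1{4M(M+1)}\sum_{i=1}^3(b_iz_i-d_iz_i^2),
\]
where $(b_1,b_2,b_3)=(2M+1,-1,1)$ and
\[
d_1=2M^2-2M+1,\quad d_2=\frac{2M^3-4M^2-2M-3}{M-1},\quad d_3=\frac{2M^3-2M^2-4M-1}M.
\]
This quadratic is strictly concave, and its maximum on the plane $\sum z_i=1$ is attained at a point with $z_i=1/3+O(1/M)$. Therefore
\[
\Gamma=\frac14+\frac1{4M(M+1)}\left(\sum_i\frac{b_i^2}{4d_i}-\frac{\big(1-\sum_ib_i/(2d_i)\big)^2}{\sum_i1/d_i}\right),
\]
which simplifies to \eqref{eq:closed}. In particular, $\gamma_{1,M,M+1}=\frac1{12}+\frac1{2M}+O(M^{-2})$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Aa} J.~Aaronson, Maximising the number of solutions to a linear equation in a set of integers, \emph{Bull. Lond. Math. Soc.} 51 (2019), 577--594.

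\bibitem{Al} I.~Aliev, On the volume of hyperplane sections of a $d$-cube, \emph{Acta Math. Hungar.} 163 (2021), 547--551.

\bibitem{BB} D.~Borwein and J.~Borwein, Some remarkable properties of sinc and related integrals, \emph{Ramanujan J.} 5 (2001), 73--89.

\bibitem{Bu} H.~Busemann, A theorem on convex bodies of the Brunn--Minkowski type, \emph{Proc. Nat. Acad. Sci. U.S.A.} 35 (1949), 27--31.

\bibitem{Fo} J.~J.~F. Fournier, Sharpness in Young's inequality for convolution, \emph{Pacific J. Math.} 72 (1977), 383--397.

\bibitem{Ga} R.~M. Gabriel, The rearrangement of positive Fourier coefficients, \emph{Proc. London Math. Soc. (2)} 33 (1931), 32--51.

\bibitem{GS} B.~Green and O.~Sisask, On the maximal number of 3-term arithmetic progressions in subsets of $\Z/p\Z$, \emph{Bull. Lond. Math. Soc.} 40 (2008), 945--955.

\bibitem{HL} G.~H. Hardy and J.~E. Littlewood, Notes on the theory of series (VIII): an inequality, \emph{J. London Math. Soc.} 3 (1928), 105--110.

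\bibitem{Ko} S.~Korsky, Affine copies of three-point patterns in sets of integers, arXiv:2609.02308 (2026).

\bibitem{Lev} V.~F. Lev, On the number of solutions of a linear equation over finite sets, \emph{J. Combin. Theory Ser. A} 83 (1998), 251--267.

\bibitem{LP} V.~F. Lev and R.~Pinchasi, Solving $a\pm b=2c$ in elements of finite sets, \emph{Acta Arith.} 163 (2014), 127--140.

\bibitem{RSXZZ} \v{Z}.~Randjelovi\'c, X.~Shao, M.~W. Xu, S.~Zhang and Y.~Zhou, Maximising the number of solutions to linear equations, arXiv:2609.06975 (2026).

\bibitem{TV} T.~Tao and V.~H. Vu, \emph{Additive combinatorics}, Cambridge Studies in Advanced Mathematics 105, Cambridge University Press, 2010.

\end{thebibliography}

\end{document}
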